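\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm,a4paper]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\allowdisplaybreaks

\begin{document}

\title[Degenerate solitary waves]{Instability and blow-up of degenerate solitary waves for the generalized Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the solitary waves $\phi_\omega(x-\omega t)$ of
\[
\partial_t^2u-\partial_x^2u+\partial_x^2\big(\partial_x^2u+f(u)\big)=0,\qquad (t,x)\in\R\times\R .
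\]
For $f(u)=|u|^pu$ with $0<p<4$, Li, Ohta, Wu and Xue proved orbital instability at the degenerate speed $\omega^2=p/4$. We improve their theorem in two directions. First, we allow general nonlinearities and degeneracy of any order: the wave is unstable whenever its action $d$ is concave on one side of $\omega$. When $f$ is analytic on $(0,\infty)$, it follows that the wave is stable if and only if $d$ is strictly convex near $\omega$. Second, for all sufficiently small $p$ we prove instability by finite-time blow-up in the whole range $\omega^2\le p/4$, including the degenerate speed. For every $0<p<4$ we extend the known blow-up range $\omega^2<\frac{p}{2p+4}$ to $\omega^2\le\frac{p(p+2)}{p^2+4p+8}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the generalized Boussinesq equation
\begin{equation}\label{GB}
\partial_t^2u-\partial_x^2u+\partial_x^2\big(\partial_x^2u+f(u)\big)=0,\qquad (t,x)\in\R\times\R .
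\end{equation}
We assume that $f\in C^1(\R)\cap C^2(0,\infty)$, that $f(0)=0$, and that for some $\alpha\in(0,1]$,
\begin{equation}\label{H}
|f'(s)|\le C|s|^\alpha\quad(|s|\le1),\qquad |f''(s)|\le Cs^{\alpha-1}\quad(0<s\le1).
\end{equation}
This covers all finite sums $\sum c_j|u|^{p_j}u$ with $c_j\in\R$ and $p_j>0$. We write \eqref{GB} as a system for $\vec u=(u,v)\in X:=H^1(\R)\times L^2(\R)$,
\begin{equation}\label{sys}
u_t=v_x,\qquad v_t=\big(-u_{xx}+u-f(u)\big)_x .
\end{equation}
With $F(s)=\int_0^sf$, its conserved momentum and energy are
\[
Q(\vec u)=\int_\R uv\,dx,\qquad E(\vec u)=\int_\R\Big(\frac12(u_x^2+u^2+v^2)-F(u)\Big)dx .
\]

Call $\omega\in(-1,1)$ \emph{admissible} if $(1-\omega^2)s^2-2F(s)$ has a smallest positive zero and this zero is simple. These speeds form an open set. They are exactly the speeds in $(-1,1)$ for which
\[
-\phi_\omega''+(1-\omega^2)\phi_\omega-f(\phi_\omega)=0
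\]
has a positive even solution in $H^1$, which is then unique \cite{BL}. Setting $\Phi_\omega=(\phi_\omega,-\omega\phi_\omega)$, we obtain the solitary wave $\Phi_\omega(x-\omega t)$ of \eqref{sys}. Put
\[
S_\omega=E+\omega Q,\qquad d(\omega)=S_\omega(\Phi_\omega).
\]

We recall what is known for $f(u)=|u|^pu$, where $d''(\omega)$ has the sign of $\omega^2-p/4$. Bona and Sachs \cite{BS} obtained orbital stability for $\omega^2>p/4$; for asymptotic stability see \cite{BCDM}. Liu \cite{L93} obtained orbital instability for $\omega^2<p/4$. Li, Ohta, Wu and Xue \cite{LOWX} obtained it in the degenerate case $\omega^2=p/4$, $0<p<4$, in which $d''(\omega)=0$ and $d'''(\omega)\neq0$. Instability by blow-up is due to Liu \cite{L95} for $\omega=0$, and to Liu, Ohta and Todorova \cite{LOT} for $\omega^2<p/(2p+4)$. As far as we know this range has not been enlarged; see the account in \cite{LWZ}. For traveling waves in dimensions $n\ge2$, Esfahani \cite{Es} reached $|\omega|^2<p/(p+4)$.

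Degenerate bound states in the framework of Grillakis, Shatah and Strauss \cite{GSS} were studied by Comech and Pelinovsky \cite{CP}, Ohta \cite{Oh} and Maeda \cite{Ma}. Maeda's criterion is the closest analogue of our first theorem. These abstract results do not cover \eqref{sys}, because its skew-symmetric operator contains $\partial_x$ and is not onto. Among equations with the same obstruction, critical waves were treated by Comech, Cuccagna and Pelinovsky \cite{CCP} for the generalized KdV equation, under additional hypotheses, and by Jia and Wu \cite{JW} and Ning \cite{Ni} for the BBM equation with a pure power.

To state the results, let
\[
U_\varepsilon=\big\{\vec u\in X:\ \inf_{y\in\R}\|\vec u-\Phi_\omega(\cdot-y)\|_X<\varepsilon\big\}.
\]

\begin{definition}
The solitary wave is \emph{orbitally stable} if, for each $\varepsilon>0$, all solutions starting close enough to $\Phi_\omega$ in $X$ are global and remain in $U_\varepsilon$. If not, it is \emph{orbitally unstable}. It is \emph{strongly unstable} if every neighborhood of $\Phi_\omega$ in $X$ contains data whose solution blows up in finite time.
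\end{definition}

\begin{thm}\label{A}
Let $f$ be as above and let $\omega$ be admissible. Suppose that, for some $\varepsilon_0>0$, the function $d$ is concave (not necessarily strictly) on $[\omega,\omega+\varepsilon_0]$ or on $[\omega-\varepsilon_0,\omega]$. Then the solitary wave is orbitally unstable.

More precisely, there are $\varepsilon,C>0$ and an open set $\mathcal O\subset U_\varepsilon$ with $\Phi_\omega\in\overline{\mathcal O}$ such that every $\vec u_0\in\mathcal O$ has $\delta:=d(\omega)-S_\omega(\vec u_0)>0$, and its solution leaves $U_\varepsilon$ by the time $C/\delta$.
\end{thm}

For a pure power with $0<p<4$, $d$ is concave on $\{\lambda^2\le p/4\}$, so Theorem \ref{A} contains the main theorem of \cite{LOWX}. For general $f$, degeneracy of every finite or infinite order occurs (Remark \ref{germ}).

\begin{cor}\label{iff}
Suppose in addition that $f$ is real analytic on $(0,\infty)$. Then the solitary wave of admissible speed $\omega$ is orbitally stable if and only if $d$ is strictly convex in a neighborhood of $\omega$.
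\end{cor}

The second theorem replaces orbital instability by blow-up.

\begin{thm}\label{B}
There is an absolute constant $p_0>0$ with the following property. Let $f(u)=|u|^pu$ with $0<p<4$, and assume either
\[
\text{\rm(a)}\ \ p\le p_0\ \text{ and }\ \omega^2\le\frac p4,\qquad\text{or}\qquad
\text{\rm(b)}\ \ \omega^2\le\frac{p(p+2)}{p^2+4p+8}.
\]
Then every solution whose data $\vec u_0=(u_0,v_0)\in X$ satisfy
\begin{equation}\label{data}
E(\vec u_0)<E(\Phi_\omega),\qquad Q(\vec u_0)=Q(\Phi_\omega),\qquad \|u_0\|_{L^2}>\|\phi_\omega\|_{L^2}
\end{equation}
blows up in finite time in both time directions. Such data accumulate at $\Phi_\omega$, so the solitary wave is strongly unstable.
\end{thm}

Thus for $p\le p_0$ each solitary wave is either orbitally stable or strongly unstable, and the degenerate one is strongly unstable. For $p=1$, where the degenerate value of $\omega^2$ is $1/4$, part (b) raises the bound $1/6$ of \cite{LOT} to $3/13$. We have not computed $p_0$. For $p_0<p<4$, blow-up in the remaining range $\frac{p(p+2)}{p^2+4p+8}<\omega^2\le\frac p4$ is left open.

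We take from \cite{LOWX} the strategy of combining modulation with a monotone virial quantity. That paper works with primitives of $u$ and $\phi_\omega$. Since $\int\phi_\omega\neq0$, such primitives are in general not square integrable, and we do not rely on its estimates. Our proofs have three ingredients.

(1) \emph{A virial weight that depends on the solution.} As in \cite{BSS,JW,Ni}, we test the perturbation $\eta$ against a truncated primitive. Its value at infinity depends on the modulated speed $\lambda$, and differentiating it costs $R^{1/2}\|\eta\|^2$, where $R$ is the truncation radius. Freezing $\lambda$ costs $|\lambda-\omega|\|\eta\|$ instead, which is too much for high degeneracy. We let the weight at $x$ depend on the integral over $[-|x|,|x|]$ of the perturbation of the conserved density $\omega u+v$. The error is then $O(\|\eta\|^2)$, uniformly in $R$.

(2) \emph{A variational inequality for the virial identity.} We show that the quantity $K$ needed in Levine's concavity method \cite{Le} is nonnegative in case (b). In case (a) it can be negative only when $\|u\|_{L^2}^2/\|\phi_\omega\|_{L^2}^2<1+p^2$.

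(3) \emph{Control of each visit to the solitary wave.} We do not exclude returns to this thin region. Instead we prove that the integral of $K$ over each visit is nonnegative. The proof uses a localized virial quantity whose radius grows with the time to the nearer end of the visit, together with a coercivity estimate whose dependence on $p$ is explicit.

Section \ref{s2} collects preliminaries. Sections \ref{s3} and \ref{s4} contain the modulation and the localized virial identity, and Section \ref{s5} proves Theorem \ref{A} and Corollary \ref{iff}. Sections \ref{s6} and \ref{s7} give the blow-up criterion and the coercivity for small $p$. Theorem \ref{B} is proved in Section \ref{s8}.

\section{Preliminary}\label{s2}

\subsection{Notations}
We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the $L^2$ norm and pairing of scalar or vector functions. The notations $A\lesssim B$ and $A=O(B)$ mean $A\le CB$ and $|A|\le CB$, and $A\sim B$ means $A\lesssim B\lesssim A$. Let $\sigma(u,v)=(v,u)$, so that $Q'(\vec u)=\sigma\vec u$. Fix an even $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$, and put $\chi_R=\chi(\cdot/R)$.

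\subsection{Some basic properties}
For $\vec u_0\in X$, system \eqref{sys} has a unique maximal solution in $C(X)\cap C^1(H^{-1}\times H^{-2})$. It conserves $E$ and $Q$, and its $X$-norm tends to infinity at a finite endpoint of its lifespan; see \cite{L93}. For our $f$ this follows by contraction on a ball of $L^\infty_tX$ in the metric of $L^\infty_t(L^2\times H^{-1})$. Indeed, the linear group is unitary on both spaces, and on bounded subsets of $H^1$ the map $u\mapsto f(u)$ is bounded in $H^1$ and Lipschitz in $L^2$. The conservation laws follow by mollifying in $x$.

\begin{lem}\label{profile}
For $\lambda$ near an admissible $\omega$, the profile $\phi_\lambda$ is $C^2$ in $\lambda$, and
\[
|\partial_\lambda^j\partial_x^i\phi_\lambda|\lesssim(1+|x|)^j\phi_\lambda\lesssim e^{-c|x|}\qquad(i\le1,\ j\le2).
\]
If $f$ is analytic on $(0,\infty)$, then $d$ is analytic near $\omega$.
\end{lem}

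\begin{proof}
The value $A(\lambda)=\phi_\lambda(0)$ is the simple zero in the definition of admissibility. So the first claim holds on bounded $x$-intervals by the dependence of ODEs on parameters. For $x\ge1$, the function $\ell=\log\phi_\lambda$ solves
\[
\ell'=-\big(1-\lambda^2-G(\ell)\big)^{1/2},\qquad G(\ell)=2e^{-2\ell}F(e^\ell).
\]
The radicand is bounded away from zero, and $G,G',G''=O(e^{\alpha\ell})$. Differentiating in $\lambda$ and using Gronwall's inequality gives $|\partial_\lambda^j\ell|\lesssim x$ and $|\partial_\lambda^j\ell'|\lesssim1$ for $j=1,2$. The bounds follow.

Next, $d(\lambda)=\|\phi_\lambda'\|^2=2\int_0^{A(\lambda)}s\,(1-\lambda^2-2F(s)/s^2)^{1/2}ds$. The integral over $(0,s_0)$, with $s_0=A(\omega)/2$, is analytic in $\lambda$. In the remaining integral put $s=s_0+(A(\lambda)-s_0)t$. The radicand becomes $1-t$ times a positive analytic function of $(\lambda,t)$, so this part is analytic as well.
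\end{proof}

Let $H_\lambda=S_\lambda''(\Phi_\lambda)$. From $S_\lambda'(\Phi_\lambda)=0$ we get
\begin{equation}\label{dd}
H_\lambda\partial_\lambda\Phi_\lambda=-\sigma\Phi_\lambda,\qquad d'(\lambda)=Q(\Phi_\lambda)=-\lambda\|\phi_\lambda\|^2,\qquad d''(\lambda)=\la\sigma\Phi_\lambda,\partial_\lambda\Phi_\lambda\ra .
\end{equation}

\begin{rem}\label{germ}
At a speed $\omega\ne0$, every smooth germ is the germ of $d''$ for some smooth $f$. To see this, let $P$ be smooth with $P(0)=0$, $P'\sim1$ and $P'=1$ near $0$, and define $F$ by $P(2F(s)/s^2)=s^2$. Then $\|\phi_\lambda\|^2=\int_0^kP'(t)(k-t)^{-1/2}dt$ with $k=1-\lambda^2$. By Abel's inversion formula, the choice
\[
P'(t)=1+\frac1\pi\int_0^th'(k)(t-k)^{-1/2}dk
\]
gives $\|\phi_\lambda\|^2=2\sqrt k+h(k)$. Here $h$ may be any smooth function vanishing at $1-\omega^2$, cut off to an $\epsilon$-neighborhood of that point, since then $P'=1+O(\epsilon^{1/2})$.
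\end{rem}

\section{Coercivity and modulation}\label{s3}

In Sections \ref{s3}--\ref{s5}, constants may depend on $f$ and $\omega$, but not on $\varepsilon$, $R$ or the solution. For $\eta=(\eta_1,\eta_2)\in X$,
\[
\la H_\lambda\eta,\eta\ra=\big\la\big(-\partial_x^2+1-\lambda^2-f'(\phi_\lambda)\big)\eta_1,\eta_1\big\ra+\|\eta_2+\lambda\eta_1\|^2 .
\]
The scalar operator annihilates $\phi_\lambda'$, which has exactly one zero. By Sturm's theory, $H_\lambda$ has Morse index one, has an even negative direction, and has kernel $\R\,\partial_x\Phi_\lambda$. By density we can fix an even $\Theta$ and an odd $\Xi$ in $C_c^\infty(\R;\R^2)$ such that
\[
\la H_\omega\Theta,\Theta\ra<0,\qquad \la\Theta,\sigma\Phi_\omega\ra\ne0,\qquad\la\Xi,\partial_x\Phi_\omega\ra\neq0 .
\]

\begin{lem}\label{coer}
If $\lambda$ is near $\omega$ and $\eta\in X$ satisfies
\begin{equation}\label{orth}
\la\eta,H_\lambda\Theta\ra=\la\eta,\Xi\ra=0,
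\end{equation}
then $\la H_\lambda\eta,\eta\ra\gtrsim\|\eta\|_X^2$.
\end{lem}

\begin{proof}
Since the Morse index is one, the form is nonnegative on $\{H_\lambda\Theta\}^\perp$. A null vector in this subspace is $H_\lambda$-orthogonal both to the subspace and to $\Theta$. It therefore lies in the kernel, and the second condition forces it to vanish. The form is a compact perturbation of a coercive one, so strict positivity implies coercivity. The constant is uniform near $\omega$ by continuity.
\end{proof}

\begin{prop}\label{mod}
For small $\varepsilon$ there are $C^1$ functions $\lambda,y$ on $U_\varepsilon$ such that $\eta=\vec u(\cdot+y)-\Phi_\lambda$ satisfies \eqref{orth} and $|\lambda-\omega|+\|\eta\|_X\lesssim\varepsilon$. Along a solution in $U_\varepsilon$, the parameters are $C^1$ in time, and
\begin{gather}
\eta_t=\partial_xj-\dot\lambda\,\partial_\lambda\Phi_\lambda,\qquad j:=\sigma S_\lambda'(\Phi_\lambda+\eta)+(\dot y-\lambda)(\Phi_\lambda+\eta),\label{flux}\\
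|\dot\lambda|+|\dot y-\lambda|+\|j\|_{L^2\times H^{-1}}\lesssim\|\eta\|_X.\label{par}
\end{gather}
Moreover, the function $g(s):=E(\vec u_0)+sQ(\vec u_0)-d(s)$ satisfies
\begin{equation}\label{g}
g(\lambda)\gtrsim\|\eta\|_X^2,\qquad g'(\lambda)=\la\sigma\Phi_\lambda,\eta\ra+O(\|\eta\|_X^2).
\end{equation}
\end{prop}

\begin{proof}
At $\vec u=\Phi_\omega$, the Jacobian of \eqref{orth} in $(\lambda,y)$ is diagonal by parity. By \eqref{dd}, its diagonal entries are $\la\sigma\Phi_\omega,\Theta\ra$ and $\la\partial_x\Phi_\omega,\Xi\ra$. The implicit function theorem and translation invariance give $\lambda$ and $y$. They are $C^1$ in time because $H_\lambda\Theta,\Xi\in H^1\times H^2$.

System \eqref{sys} reads $\vec u_t=\partial_x\sigma E'(\vec u)$, which is \eqref{flux}. Since $\|S_\lambda'(\Phi_\lambda+\eta)\|_{H^{-1}\times L^2}\lesssim\|\eta\|_X$, differentiating \eqref{orth} in time gives \eqref{par}. Finally, by the conservation laws,
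\[
g(\lambda)=S_\lambda(\Phi_\lambda+\eta)-S_\lambda(\Phi_\lambda),\qquad g'(\lambda)=Q(\Phi_\lambda+\eta)-Q(\Phi_\lambda).
\]
Taylor's formula and Lemma \ref{coer} give \eqref{g}.
\end{proof}

\section{Localized virial identity}\label{s4}

The next lemma says that any even, localized average of the flux $j$ is a time derivative, up to small errors.

\begin{lem}\label{key}
Let $Y_\lambda:\R\to\R^2$ be even and $C^1$ in $(\lambda,x)$, with $|Y_\lambda|+|\partial_xY_\lambda|+|\partial_\lambda Y_\lambda|\lesssim e^{-c|x|}$. For each solution in $U_\varepsilon$ and each $R\ge1$, there is a $C^1$ function $I(t)$ such that
\[
|I|\lesssim R^{1/2}\|\eta\|_X,\qquad I'=-\la Y_\lambda,j\ra+O\big(\|\eta\|_X^2+R^{-1/2}\|\eta\|_X\big).
\]
\end{lem}

\begin{proof}
\emph{Step 1. Definition of $I$.} Put $Z_\lambda(x)=\int_0^xY_\lambda$ and $z(\lambda)=Z_\lambda(+\infty)$. Let $b=(\omega,1)$ and
\[
m(\lambda)=\int_\R b\cdot\Phi_\lambda\,dx=(\omega-\lambda)\int_\R\phi_\lambda\,dx .
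\]
Since $m'(\omega)=-\int\phi_\omega\ne0$, there is $G\in C^1_c(\R;\R^2)$ with $G(m(\lambda))=z(\lambda)$ for $\lambda$ near $\omega$.

Let a bar denote convolution with a fixed even $C_c^\infty$ function of integral one, and let $s_R=\chi_R\sgn x$. Define
\[
\theta(t,x)=m(\lambda)+\int_{-|x|}^{|x|}b\cdot\bar\eta(t,x')\,dx',
\]
and $I=I_1+I_2$, where
\[
I_1=\la\chi_RZ_\lambda,\eta\ra,\qquad I_2=\big\la s_R\,[G(\theta)-z(\lambda)],\bar\eta\big\ra .
\]
Both weights are bounded and supported in $|x|\lesssim R$, so $|I|\lesssim R^{1/2}\|\eta\|_X$.

\emph{Step 2. Derivatives of $\theta$.} By \eqref{flux} and the identity $m'(\lambda)=\int b\cdot\overline{\partial_\lambda\Phi_\lambda}$,
\[
\theta_t=\dot\lambda\int_{|x'|>|x|}b\cdot\overline{\partial_\lambda\Phi_\lambda}\,dx'+b\cdot\big[\bar j(|x|)-\bar j(-|x|)\big].
\]
The integral decays exponentially in $|x|$, and $\|\bar j\|\lesssim\|\eta\|_X$ by \eqref{par}. Also $|\theta_x|\lesssim|\bar\eta(x)|+|\bar\eta(-x)|$. Hence
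\begin{equation}\label{theta}
\|\theta_t\|+\|\theta_x\|\lesssim\|\eta\|_X .
\end{equation}

\emph{Step 3. Derivative of $I$.} Both weights are odd, so the even term $\dot\lambda\partial_\lambda\Phi_\lambda$ in \eqref{flux} pairs to zero with them. Since $\|\partial_x(\chi_RZ_\lambda)-Y_\lambda\|_{H^1}\lesssim R^{-1/2}$,
\[
I_1'=-\la Y_\lambda,j\ra+\dot\lambda\la\chi_R\partial_\lambda Z_\lambda,\eta\ra+O(R^{-1/2}\|\eta\|_X).
\]
The factor $G(\theta)-z(\lambda)$ vanishes at $x=0$, so integration by parts in $I_2'$ produces no boundary term:
\begin{align*}
I_2'={}&-\dot\lambda\la s_Rz'(\lambda),\bar\eta\ra+\la s_RG'(\theta)\theta_t,\bar\eta\ra-\la s_RG'(\theta)\theta_x,\bar j\ra\\
&-\big\la\chi_R'\sgn x\,[G(\theta)-z(\lambda)],\bar j\big\ra .
\end{align*}
The second and third terms are $O(\|\eta\|_X^2)$ by \eqref{theta}, and the fourth is $O(R^{-1/2}\|\eta\|_X)$. The two terms containing $\dot\lambda$ add up to $\dot\lambda\la\chi_R\partial_\lambda Z_\lambda-\overline{s_R}\,z',\eta\ra$. This is $O(\|\eta\|_X^2)$, because
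\[
\|\chi_R\partial_\lambda Z_\lambda-\overline{s_R}\,z'\|\lesssim\|\partial_\lambda Z_\lambda-z'\sgn x\|+\|s_R-\overline{s_R}\|\lesssim1 .
\]
The last bound holds since $s_R$ is bounded in $L^\infty$ and in total variation, uniformly in $R$.
\end{proof}

\begin{prop}\label{vir}
For each solution in $U_\varepsilon$ and each $R\ge1$, there is a $C^1$ function $I$ with
\[
|I|\lesssim R^{1/2}\|\eta\|_X,\qquad I'=g'(\lambda)+O\big(\|\eta\|_X^2+R^{-1}\big).
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{key} to $Y_\lambda=\sigma V_\lambda$, where
\[
V_\lambda=\partial_\lambda\Phi_\lambda-\frac{d''(\lambda)}{\la\Theta,\sigma\Phi_\lambda\ra}\,\Theta .
\]
By \eqref{dd} and \eqref{orth}, we have $\la V_\lambda,\sigma\Phi_\lambda\ra=0$ and $\la H_\lambda V_\lambda,\eta\ra=-\la\sigma\Phi_\lambda,\eta\ra$.

Next, \eqref{H} gives
\[
|f(\phi_\lambda+\eta_1)-f(\phi_\lambda)-f'(\phi_\lambda)\eta_1|\lesssim\phi_\lambda^{\alpha-1}\eta_1^2 .
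\]
Where $|\eta_1|\le\phi_\lambda/2$ this is Taylor's formula, and elsewhere the left side is $O(|\eta_1|^{1+\alpha})$. By Lemma \ref{profile}, $|V_\lambda|\phi_\lambda^{\alpha-1}$ is bounded. Using \eqref{par} and \eqref{g}, we conclude that
\[
\la Y_\lambda,j\ra=\la V_\lambda,H_\lambda\eta\ra+(\dot y-\lambda)\la V_\lambda,\sigma\eta\ra+O(\|\eta\|_X^2)=-g'(\lambda)+O(\|\eta\|_X^2).\qedhere
\]
\end{proof}

\section{Proof of the orbital instability}\label{s5}

\subsection{Proof of Theorem \ref{A}}
Take the sign $+$ if $d$ is concave to the right of $\omega$, and $-$ if it is concave to the left. Let
\[
\mathcal O=\{\vec u\in U_\varepsilon:\ S_\omega(\vec u)<d(\omega),\ \pm(\lambda(\vec u)-\omega)>0\}.
\]
This set is open. For small $s\neq0$ we have $S_\omega(\Phi_\omega+s\Theta)<d(\omega)$, and
\[
\frac d{ds}\lambda(\Phi_\omega+s\Theta)\Big|_{s=0}=-\frac{\la H_\omega\Theta,\Theta\ra}{\la\Theta,\sigma\Phi_\omega\ra}\ne0 .
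\]
Hence $\Phi_\omega\in\overline{\mathcal O}$.

Let $\vec u_0\in\mathcal O$, and suppose that the solution stays in $U_\varepsilon$ on $[0,T]$. For small $\varepsilon$ we have $0<\delta\le1$. Since $g(\omega)=-\delta<0\le g(\lambda(t))$, the difference $\lambda(t)-\omega$ never vanishes and keeps its sign. The function $g$ is convex between $\omega$ and $\lambda(t)$. Therefore
\[
\pm g'(\lambda)\ge\frac{g(\lambda)-g(\omega)}{|\lambda-\omega|}\gtrsim\frac{\|\eta\|_X^2+\delta}{\varepsilon}.
\]
Apply Proposition \ref{vir} with $R=1/\delta$. If $\varepsilon$ was fixed small enough, independently of $\vec u_0$, then
\[
\pm I'\ge\|\eta\|_X^2+\delta\gtrsim\delta\,(1+I^2).
\]
Since $\arctan I$ is bounded, this gives $T\lesssim1/\delta$. A solution cannot cease to exist while it is in $U_\varepsilon$, so it must leave this set. \qed

\subsection{Proof of Corollary \ref{iff}}
By Lemma \ref{profile}, $d$ is analytic near $\omega$. If it is not strictly convex near $\omega$, then $d''\le0$ on one side of $\omega$, and Theorem \ref{A} applies.

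The converse is the classical argument of \cite{GSS,BS}. While the solution is in $U_\varepsilon$, the first estimate of \eqref{g} reads
\[
c\|\eta\|_X^2+\big[d(\lambda)-d(\omega)-d'(\omega)(\lambda-\omega)\big]\le E(\vec u_0)-E(\Phi_\omega)+\lambda\big[Q(\vec u_0)-Q(\Phi_\omega)\big].
\]
The right side tends to zero, uniformly in time, as $\vec u_0\to\Phi_\omega$. If $d$ is strictly convex, then $\|\eta\|_X+|\lambda-\omega|$ does too. A continuity argument gives stability. \qed

\section{Virial identity and a blow-up criterion}\label{s6}

From now on $f(u)=|u|^pu$, $0<p<4$, $\omega^2\le p/4$, and the data satisfy \eqref{data}. The maps $\vec u\mapsto(u,-v)(t,-x)$ and $\vec u\mapsto\vec u(-t,-x)$ preserve \eqref{sys}. So we may assume $\omega\ge0$ and consider only positive times.

\subsection{Rescaling}
Write
\[
u=\|\phi_\omega\|\,p^{1/4}\,\tilde u(pt,\sqrt p\,x),\qquad v=\|\phi_\omega\|\,p^{3/4}\,\tilde v(pt,\sqrt p\,x),
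\]
and drop the tildes. With $\kappa=(\|\phi_\omega\|p^{1/4})^p$, the system becomes
\begin{equation}\label{res}
u_t=v_x,\qquad v_t=\big(-u_{xx}+p^{-1}(u-\kappa|u|^pu)\big)_x .
\end{equation}
Set
\begin{gather*}
q=\frac\omega{\sqrt p}\in\Big[0,\frac12\Big],\qquad k=1-pq^2,\qquad\gamma=\frac{4+p}{4-p},\\
M=\|u\|^2,\qquad \mu=M-1,\qquad a=\|u_x\|^2,\qquad N=\kappa\int_\R|u|^{p+2}dx .
\end{gather*}
The conservation laws become $\la u,v\ra=-q$ and the constancy of
\[
E=\frac12\Big(\|v\|^2+a+\frac Mp\Big)-\frac N{p(p+2)} .
\]
The solitary wave now has $M=1$ and energy $E_0=(1+4q^2)/(p+4)$. The remaining conditions in \eqref{data} say that $\delta:=E_0-E>0$ and $M(0)>1$.

Let $\psi_1$ be the rescaled profile, and let $\psi_M(x)=M^{2/(4-p)}\psi_1(M^{p/(4-p)}x)$. Then $\|\psi_M\|^2=M$. With $k_M=kM^{\gamma-1}$ and $\beta=\frac12\sqrt{pk_M}$,
\begin{equation}\label{psi}
-p\psi_M''+k_M\psi_M=\kappa\psi_M^{p+1},\qquad\kappa\psi_M^p=\frac{p+2}2\,k_M\sech^2(\beta x).
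\end{equation}
The values of $a$ and $N$ at $\psi_M$ are $a_M=kM^\gamma/(p+4)$ and $N_M=2(p+2)a_M$. Since $p<4$, the profile $\psi_M$ minimizes $\frac a2-\frac N{p(p+2)}$ among functions of mass $M$ \cite{CL}. That is,
\[
D(u):=\frac12(a-a_M)-\frac{N-N_M}{p(p+2)}\ge0 .
\]

In the rest of the paper, $\lambda:=q/M$ and $w:=v+\lambda u$. Then $\la u,w\ra=0$ and $\|v\|^2=\|w\|^2+q^2/M$. Conservation of energy takes the form
\begin{equation}\label{en}
\frac12\|w\|^2+D(u)+\delta=e(M),\qquad e(M):=E_0-\frac{q^2}{2M}-\frac M{2p}+\frac{kM^\gamma}{2p\gamma}.
\end{equation}
A computation gives $e(1)=e'(1)=0$ and
\begin{equation}\label{e2}
2e'(M)=\lambda^2+\frac{k_M-1}p,\qquad M^3e''(M)=\frac{1-4q^2+k(M^{\gamma+1}-1)}{4-p}.
\end{equation}
Thus $e$ is positive, increasing and convex for $M>1$.

This has two consequences. First, \eqref{en} excludes $M=1$, so $M(t)>1$ throughout the lifespan. Second, for $M>1$ the data $(\psi_M,-q\psi_M/M)$ have energy $E_0-e(M)<E_0$. They satisfy \eqref{data} and converge to the solitary wave as $M\downarrow1$. It remains to prove blow-up.

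\subsection{The concavity argument}
The virial quantity is
\begin{equation}\label{J}
J:=\|v\|^2-a-\frac{M-N}p=\frac{p+4}2\|w\|^2+(p+2)\delta+K,
\end{equation}
where, by the definitions of $E$ and $e$,
\begin{align}
K&=\frac p2\Big(a+\frac Mp\Big)+\frac{(p+4)q^2}{2M}-(p+2)E_0\label{K1}\\
&=\frac p2(a-a_M)+2Me'(M)-(p+2)e(M).\label{K2}
\end{align}
The next lemma is a variant of Levine's method \cite{Le}. A regularized primitive serves a similar purpose in \cite{LWZ}.

\begin{lem}\label{lev}
Suppose that $\int_s^tK\ge-C_0$ for all $0\le s\le t$ in the lifespan. Then the solution blows up in finite time.
\end{lem}

\begin{proof}
Suppose that the solution is global. The function $\mathcal K(t)=\sup_{0\le s\le t}\int_s^t(-K)$ is locally Lipschitz and takes values in $[0,C_0]$. It satisfies $K+\mathcal K'\ge0$ a.e., because $\int_0^tK+\mathcal K(t)=\sup_{s\le t}\int_0^sK$.

Since $J+(p+2)E=\frac{p+4}2\|v\|^2+\frac p2a+\frac12M$, conservation of energy gives a constant $C_1$ with
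\[
1+a+M+N\le C_1(J+C_1).
\]
Given $\epsilon\in(0,1)$, choose $\zeta_0\in H^2$ so that $r=u_0-\zeta_0'$ is small in $H^1$. Put $\zeta=\zeta_0+\int_0^tv$ and $h=\|\zeta\|^2$. Then $\zeta_x=u-r$, so $\zeta\in C(H^2)\cap C^1(L^2)$. For $r$ small enough,
\begin{align*}
\tfrac12h'&=\la\zeta,v\ra=\la\zeta,w-\lambda r\ra,\\
\tfrac12h''&=J+\big\la r,-u_{xx}+p^{-1}(u-\kappa|u|^pu)\big\ra\ge(1-\epsilon)J-\epsilon C_1 .
\end{align*}

Let $\mathcal H=\frac12h'+(1-\epsilon)\mathcal K$. Take $\epsilon$ and then $r$ small. By \eqref{J} and $0\le\lambda\le\frac12$,
\[
\mathcal H'\ge\Big(2+\frac p4\Big)\|w-\lambda r\|^2+\delta\quad\text{a.e.}
\]
Thus $\mathcal H\to\infty$ and $h'/(2\mathcal H)\to1$. By Cauchy--Schwarz, $\|w-\lambda r\|^2\ge h'^2/(4h)$. So for large $t$ we have $\mathcal H'/\mathcal H\ge(1+\frac p{16})h'/h$. Integration gives $h'\ge\mathcal H\ge ch^{1+p/16}$, which is impossible on a half-line.
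\end{proof}

\subsection{Positivity of $K$}
We compare $u$ with a multiple of itself, in the spirit of the scaling argument of Fukaya and Ohta \cite{FO}.

\begin{lem}\label{pos}
We have $K\ge0$ whenever
\begin{equation}\label{cond}
(p+4)^2q^2(1+M^{-1})\le2(p+2)(1+4q^2).
\end{equation}
In case {\rm(b)} this holds at all times. If $p\le1$, it holds whenever $\mu\ge p^2$.
\end{lem}

\begin{proof}
Let $n=1+p/2$ and $B=a+M/p$. The inequalities $D(u/\sqrt M)\ge0$ and $E\le E_0$ give
\[
BM^{n-1}+(q^2-2E_0)M^n\ge\frac{2N}{p(p+2)}\ge B+\frac{q^2}M-2E_0 .
\]
Insert the resulting lower bound for $(M^{n-1}-1)B$ into \eqref{K1}. We obtain
\[
(M^{n-1}-1)K\ge2E_0g_1(M)-q^2g_2(M),
\]
where
\[
g_1=(n-1)M^n-nM^{n-1}+1,\qquad g_2=(n-1)M^n-(n+1)M^{n-2}+2M^{-1}.
\]
Both functions vanish at $M=1$, and for $M\ge1$,
\[
g_1'=n(n-1)M^{n-2}(M-1)\ge0,\qquad(Mg_2)'=\frac{n+1}n(M+1)g_1' .
\]
Integrating gives $g_2\le\frac{n+1}n(1+M^{-1})g_1$. So $K\ge0$ if $2E_0\ge\frac{n+1}nq^2(1+M^{-1})$, which is \eqref{cond}.

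Condition (b) is \eqref{cond} with $M=1$, so it implies \eqref{cond} for all $M>1$. Since $1+4q^2\ge8q^2$, condition \eqref{cond} also follows from $1-M^{-1}\ge2p^2/(p+4)^2$. This holds if $p\le1$ and $\mu\ge p^2$.
\end{proof}

\section{Coercivity for small \texorpdfstring{$p$}{p}}\label{s7}

In the last two sections $0<p\le1$ and $1\le M\le2$, and \emph{all implicit constants are absolute}. Write $\psi=\psi_M$. We have $k_M\sim1$ and $\beta\sim\sqrt p$. By \eqref{psi},
\[
W:=-\frac{\psi'}\psi=\sqrt{\frac{k_M}p}\,\tanh(\beta x),\qquad W'=\frac{k_M}2\sech^2(\beta x)=\frac{\kappa\psi^p}{p+2}.
\]
Hence $\min(|x|,1)\lesssim|W|\lesssim|x|$. Since $\|\psi\|\sim1$, it follows that
\begin{equation}\label{unif}
\psi(0)\sim1,\qquad|\psi|+|\psi'|+|\psi''|+|\partial_M\psi|\lesssim e^{-c|x|}.
\end{equation}
The proof of the next proposition makes quantitative a mass transportation argument of the type used in \cite{CNV}.

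\begin{prop}\label{stab}
If $u\in H^1(\R)$ and $\|u\|^2=M$, then
\[
|\sqrt a-\sqrt{a_M}|\le\sqrt{2D(u)},\qquad\inf_{y,\pm}\|\pm u(\cdot+y)-\psi\|\lesssim p^{-3/4}\sqrt{D(u)} .
\]
\end{prop}

\begin{proof}
By density we may assume that $u$ does not vanish identically on any half-line. Define a nondecreasing $C^1$ surjection $T:\R\to\R$ by
\[
\int_{-\infty}^{T(x)}\psi^2=\int_{-\infty}^xu^2 .
\]
After a translation of $u$, we have $T(0)=0$. Put $\Psi=\psi(T)$ and $r=u'+W(T)u$. Then $u^2=\Psi^2T'$, and $\int h(T)u^2=\int h\psi^2$ for every bounded continuous $h$.

\emph{Step 1. The bound $\|r\|^2\le2D(u)$.} We have $\|W(T)u\|^2=a_M$, so integration by parts gives
\[
\|r\|^2=a+a_M-\frac\kappa{p+2}\int\Psi^pT'u^2 .
\]
By concavity, $|u|^p=\Psi^p(T')^{p/2}\le\Psi^p(1-\frac p2+\frac p2T')$. Multiplying by $\kappa u^2$ and integrating, we get
\[
\kappa\int\Psi^pT'u^2\ge N_M+\frac2p(N-N_M).
\]
Hence $\|r\|^2\le2D(u)$. The first claim follows from the triangle inequality.

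\emph{Step 2. Comparison of $W(T)$ and $W$.} Let $x>0$; the case $x<0$ is symmetric. Since $W$ is increasing, $\psi(T+s)\le\psi(T)\psi(s)/\psi(0)$ for $s\ge0$. Therefore $\int_x^\infty u^2=\int_T^\infty\psi^2\lesssim\Psi^2$. The identity $(u^2-\Psi^2)'=2ur$ now gives
\[
\Psi^2|T'-1|=2\Big|\int_x^\infty ur\Big|\lesssim\|r\|\Psi .
\]
The functions $z=\tanh(\beta T)\ge0$ and $z_0=\tanh(\beta x)$ vanish at $0$ and satisfy
\[
(z-z_0)'+\beta(z+z_0)(z-z_0)=\beta(1-z^2)(T'-1).
\]
Since $1-z^2=(\Psi/\psi(0))^p$, the right side is $O(\beta\|r\|\Psi^{p-1})$. The function $\Psi^{p-1}$ is nondecreasing on $(0,\infty)$, so
\[
|z-z_0|(x)\lesssim\|r\|\Psi(x)^{p-1}\int_0^x\frac{\beta\cosh(\beta s)}{\cosh(\beta x)}\,ds\le\|r\|\Psi(x)^{p-1}.
\]
Consequently,
\[
\|(W(T)-W)u\|^2\lesssim p^{-1}\|r\|^2\int\psi^{2p}\lesssim p^{-3/2}\|r\|^2 .
\]
With Step 1, this shows that $\|u'+Wu\|\lesssim p^{-3/4}\sqrt{D(u)}$.

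\emph{Step 3. Spectral gap.} Let $\mathcal A=\partial_x+W$, whose kernel is $\R\psi$. For $h\in H^1$,
\[
\|\mathcal A^*h\|^2=\|h'\|^2+\int(W^2+W')h^2\ge\frac{k_M}2\|h\|^2 .
\]
So $\mathcal A^*$ has closed range, equal to $\psi^\perp$. Write the component of $u$ orthogonal to $\psi$ as $u^\perp=\mathcal A^*h$. Then $\|u^\perp\|^2=\la\mathcal Au,h\ra\lesssim\|\mathcal Au\|\|u^\perp\|$. Since $\|u\|=\|\psi\|$, we conclude that $\min_\pm\|\pm u-\psi\|\le\sqrt2\|u^\perp\|\lesssim\|\mathcal Au\|$.
\end{proof}

\section{Proof of the strong instability}\label{s8}

In the first three subsections $p$ is small, and $[t_1,t_2]$ is an interval in the lifespan on which $\mu\le2p^2$. We write $e,e'$ for $e(M(t)),e'(M(t))$, and use a dot for time derivatives. By \eqref{e2}, $e''\sim1-4q^2+\mu$. Hence
\begin{equation}\label{ee}
\mu^2\lesssim e'\lesssim\mu,\qquad e\sim\mu e',\qquad e\lesssim(e')^{3/2}.
\end{equation}
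Put $e_*=e(1+2p^2)$. Then $e\le e_*$ and $e_*\gtrsim p^6$.

\subsection{Modulation and dynamics of the parameters}
Let $\epsilon=p^{-3/4}\sqrt e$, so that $\epsilon\lesssim p^{5/4}$. By \eqref{en} and Proposition \ref{stab}, we have $a\lesssim1$, and $u(t)$ lies within $O(\epsilon)$ in $L^2$ of a translate of $\pm\psi$. The sign is constant on $[t_1,t_2]$ by continuity. Replacing $\vec u$ by $-\vec u$ if necessary, we take it to be $+$.

By \eqref{unif}, the map $y\mapsto\la x\psi,u(\cdot+y)\ra$ has derivative $-M/2+O(\|u(\cdot+y)-\psi\|)$. The implicit function theorem therefore gives a $C^1$ function $y(t)$ such that
\[
u(t,\cdot+y(t))=\psi+\xi,\qquad\la x\psi,\xi\ra=0,\qquad\|\xi\|\lesssim\epsilon .
\]
From now on $u,v,w$ are translated by $y(t)$. With $\nu=\dot y-\lambda$, equations \eqref{res} and \eqref{e2} give
\begin{equation}\label{frame}
u_t=(w+\nu u)_x,\qquad v_t=\big(\mathcal N-2e'u+\lambda w+\nu v\big)_x,
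\end{equation}
where $\mathcal N=-u_{xx}+p^{-1}(k_Mu-\kappa|u|^pu)$.

We have $\dot M=-2\la u_x,w\ra$ and $\la(x\psi)',u\ra=M/2+O(\epsilon)$. Differentiating $\la x\psi,u\ra=0$ gives
\[
\la(x\psi)',w+\nu u\ra=\dot M\la x\partial_M\psi,\xi\ra .
\]
Together with \eqref{en}, these identities yield
\begin{equation}\label{dyn}
\|w\|+|\dot M|+|\nu|\lesssim\sqrt e,\qquad\la(x\psi)',w+\nu u\ra=O(\epsilon\sqrt e).
\end{equation}

\subsection{Localized virial identities}
Let $\Gamma(x)=\int_0^x\psi_1$ and
\[
R(t)=1+p^{3/4}\min(t-t_1,\,t_2-t).
\]
Define
\[
P_1=\la x\psi,v\ra,\qquad P_2=q\la\chi_{R(t)}\Gamma,u\ra,\qquad P=\frac p{2-p}(P_1+P_2).
\]

\begin{lem}\label{local}
We have $|P(t_1)|+|P(t_2)|\lesssim p^{1/4}\sqrt{e_*}$, and
\[
K+\dot P\ge e'-Cp^4R^{-2}\quad\text{a.e. on }[t_1,t_2].
\]
\end{lem}

\begin{proof}
By orthogonality and parity, $P_1=\la x\psi,w\ra$ and $P_2=q\la\chi_R\Gamma,\xi\ra$. Since $R(t_1)=R(t_2)=1$, the first claim follows.

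\emph{Step 1. The term $P_1$.} Write $\lambda w+\nu v=\lambda(w+\nu u)-2\lambda\nu u+\nu w$. By parity, $\la x\partial_M\psi,v\ra=O(\epsilon)$. So \eqref{frame} and \eqref{dyn} give
\[
\dot P_1=-\la(x\psi)',\mathcal N\ra+2e'\la(x\psi)',u\ra+q\nu+O(\epsilon\sqrt e).
\]
The second term is nonnegative. For the first, write $\mathcal N=L\xi+\mathcal R$, where
\[
L=-\partial_x^2+p^{-1}\big(k_M-(p+1)\kappa\psi^p\big).
\]
For all $s\in\R$,
\[
\big||s|^ps-1-(p+1)(s-1)\big|\lesssim p\,(s-1)^2 .
\]
This is Taylor's formula if $|s-1|\le\frac12$, and otherwise it follows from $\big||s|^ps-s\big|\lesssim p(1+s^2)$. Taking $s=u/\psi$, we get $|\mathcal R|\lesssim\kappa\psi^{p-1}\xi^2$. Moreover,
\[
|(x\psi)'|\,\kappa\psi^{p-1}\lesssim(1+x^2)\sech^2(\beta x)\lesssim p^{-1},
\]
so $\la(x\psi)',\mathcal R\ra=O(p^{-1}\epsilon^2)$.

By \eqref{psi}, $L\psi=p\psi''-k_M\psi$ and $L(x\psi')=-2\psi''$. Also $2\la\psi,\xi\ra=-\|\xi\|^2$ and $2\la\psi',\xi_x\ra\le a-a_M$. Hence
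\[
\la(x\psi)',L\xi\ra=(2-p)\la\psi',\xi_x\ra+\frac{k_M}2\|\xi\|^2\le\frac{2-p}2(a-a_M)+C\epsilon^2 .
\]
We conclude that
\begin{equation}\label{P1}
\dot P_1\ge-\frac{2-p}2(a-a_M)+q\nu-Cp^{-1}\epsilon^2 .
\end{equation}

\emph{Step 2. The term $P_2$.} By \eqref{frame} and parity,
\[
\dot P_2=-q\la(\chi_R\Gamma)_x,w+\nu u\ra+q\dot R\la\Gamma\partial_R\chi_R,\xi\ra .
\]
From \eqref{unif} we have $\|(\chi_R\Gamma)_x-u\|\lesssim R^{-1/2}+\mu+\epsilon$ and $\|\Gamma\partial_R\chi_R\|\lesssim R^{-1/2}$. Furthermore, $\la u,w+\nu u\ra=\nu(1+\mu)$ and $|\dot R|\,\epsilon=\sqrt e$. Thus
\begin{equation}\label{P2}
\dot P_2=-q\nu+O\big((R^{-1/2}+\mu+\epsilon)\sqrt e\big).
\end{equation}

\emph{Step 3. Conclusion.} Combine \eqref{K2}, \eqref{P1} and \eqref{P2}. The terms $a-a_M$ and $q\nu$ cancel, leaving
\[
K+\dot P\ge2e'-C\epsilon^2-Cp\mu\sqrt e-CpR^{-1/2}\sqrt e .
\]
By \eqref{ee}, $\epsilon^2\lesssim p^{-3/2}\mu e'\lesssim p^{1/2}e'$ and $\mu\sqrt e\lesssim\mu^2\lesssim e'$. By \eqref{ee} and Young's inequality,
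\[
CpR^{-1/2}\sqrt e\le C'pR^{-1/2}(e')^{3/4}\le\tfrac12e'+C''p^4R^{-2}.
\]
The lemma follows for small $p$.
\end{proof}

\subsection{The integral of $K$ over a visit}

\begin{lem}\label{visit}
There is an absolute $p_0\in(0,1]$ such that, for $p\le p_0$, we have $\int_{t_1}^{t_2}K\ge-1$. If moreover $\mu$ takes both values $p^2$ and $2p^2$ on $[t_1,t_2]$, then $\int_{t_1}^{t_2}K\ge0$.
\end{lem}

\begin{proof}
We have $p^4\int_{t_1}^{t_2}R^{-2}dt\le2p^{13/4}\lesssim p^{1/4}\sqrt{e_*}$. So Lemma \ref{local} gives
\begin{equation}\label{bal}
\int_{t_1}^{t_2}K\,dt\ge\int_{t_1}^{t_2}e'\,dt-Cp^{1/4}\sqrt{e_*},
\end{equation}
which proves the first claim. By \eqref{dyn},
\[
\Big|\frac d{dt}\sqrt e\Big|=\frac{e'|\dot M|}{2\sqrt e}\lesssim e' .
\]
By convexity, $e(1+p^2)\le e_*/2$. If $\mu$ takes both values, it follows that $\int_{t_1}^{t_2}e'\,dt\gtrsim\sqrt{e_*}$. For small $p$ this dominates the last term of \eqref{bal}.
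\end{proof}

\subsection{Proof of Theorem \ref{B}}
We saw in Section \ref{s6} that data satisfying \eqref{data} accumulate at $\Phi_\omega$. In case (b), Lemma \ref{pos} gives $K\ge0$ at all times, and Lemma \ref{lev} gives blow-up.

In case (a), let $[s,t]$ be any interval in the lifespan. If $\mu<2p^2$ on all of $[s,t]$, then $\int_s^tK\ge-1$ by Lemma \ref{visit}.

Otherwise, consider the components of the relatively open set $\{\mu<2p^2\}\subset[s,t]$. Each has an endpoint where $\mu=2p^2$. By Lemma \ref{pos}, $K\ge0$ outside this set, and also on every component where $\mu\ge p^2$ throughout. On the closure of any other component, $\mu$ takes both values $p^2$ and $2p^2$, so the integral of $K$ there is nonnegative by Lemma \ref{visit}. Summing gives $\int_s^tK\ge0$.

Thus Lemma \ref{lev} applies with $C_0=1$, and the solution blows up in finite time. \qed

\end{document}
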